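\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\df}{:=}
\newcommand{\Bix}{\rule{0.6em}{0.6em}\medskip}
\newcommand{\cB}{{\cal B}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cO}{{\cal O}}
\newcommand{\dA}{{\mathfrak A}}
\newcommand{\dB}{{\mathfrak B}}
\newcommand{\vx}{{\vec x}}
\newcommand{\vy}{{\vec y}}
\newcommand{\vp}{{\vec p}}
\newcommand{\vP}{{\vec P}}
\newcommand{\Vp}{\overline{V}_{\!+}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{On Sharp Masses and the Localisation of Sectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
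\maketitle

\begin{abstract}
The theorem of Buchholz and Fredenhagen on the localisation of particle
sectors is extended to theories without a mass gap. In any local theory, a
sector in which the mass operator has an eigenvalue is equivalent to a vacuum
sector outside every spacelike cone, provided the mass shell satisfies a
regularity condition of Herbst type. Massless particles may be present, and the
eigenvalue itself may vanish. For a positive eigenvalue in 3 space dimensions,
an asymptotic form of this localisation is proved without any regularity
condition. It follows that no infravacuum background can give a sharp mass to a
particle whose charge obeys Gauss' law.
\end{abstract}

\section{Introduction}
Superselection theory takes the localisation of charges as its input.
Statistics, composition and the gauge group can be constructed for sectors
which agree with the vacuum outside bounded regions \cite{DHR} or, more
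generally, outside every spacelike cone \cite{BF82,DR}. The latter property,
the BF criterion, can be derived from first principles: Buchholz and
Fredenhagen proved it for every sector whose spectrum begins with an isolated
mass shell. But a single species of massless particles destroys this
hypothesis, since the continuum then starts at the shell. Their theorem thus
says nothing about a neutral atom in QED or a nucleon coupled to Goldstone
bosons, although such particles should have a sharp mass. To our knowledge, the
criterion has not been derived without the gap; see \cite{Do} for a review.
Scattering theory has been extended to embedded shells \cite{Hb,Dy,He,Du}, but
there suitably localised creation operators are assumed to exist.

Without a gap, the BF criterion can indeed fail. Kunhardt \cite{Ku} showed this
for Coulomb-like sectors of the free massless field. He also showed that cone
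localisation is regained in front of ``infravacua'' of the type introduced in
\cite{KPR}, as Buchholz had proposed for QED \cite{Bu82}. This raises two
general questions. Which sectors need such a background? And can the background
also restore the sharp mass of a charged particle, as Kraus hoped \cite{Kr}?
Buchholz' infraparticle theorem \cite{Bu86} does not settle the second
question. It assumes that the field at spacelike infinity has bounded
fluctuations, and infravacua are designed to violate this assumption, cf.\
\cite{CD}.

We address both questions in the general framework, using locality, translation
covariance and the spectrum condition. Theorem~2.1 states that a sector
containing a particle of sharp mass $m\geq 0$ satisfies the BF criterion with
respect to a vacuum. In place of the gap, it needs only a condition on the
spectral weight near the shell, of the kind used in scattering theory since
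Herbst \cite{Hb}. The shell need not be the lowest part of the spectrum.

Theorem~4.1 dispenses with this condition for $m>0$ in 3 space dimensions. It
states that, outside a cone and at distances between $r$ and $r^n$, every state
of the sector approaches the vacuum in norm as $r\to\infty$, for any $n$.
Neither a Coulomb field nor a background blurring it can therefore accompany a
particle of sharp mass, and Corollary~4.3 answers the second question in the
negative. We have not obtained the exact BF criterion with no regularity at
all. We do show that it holds if a certain quantity $\delta(r)$, which always
tends to zero, does so at least like $(\ln\ln r)^{-\kappa}$ with $\kappa>3$.

As in \cite{BF82}, we send the particle to infinity inside the cone and
estimate the change of the state outside. The estimate rests on two facts. A
particle of sharp mass is stationary along its own momentum, and distant
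observers cannot tell which momentum it has. Since the available momenta span
Minkowski space, these observers see a state which is almost stationary in
every direction. The comparison of different velocities at infinity is taken
from \cite{Bu86}; here it is applied to all bounded observables at once.

It remains to fix the framework. Let $\cO\mapsto\dA(\cO)$ be an isotonous local
net of unital C$^*$-algebras on the double cones of $\R^{1+s}$, $s\geq2$. For
any other region $G$, $\dA(G)$ is the C$^*$-algebra generated by the $\dA(\cO)$
with $\cO\subset G$. We study one irreducible positive energy representation
$\pi$ of the quasilocal algebra $\dA$ on $\cH$ and usually omit the symbol
$\pi$. The translations act by $A(x)=U(x)AU(x)^*$ with $U(x)=e^{iPx}$, and the
spectral measure $F$ of $P=(H,\vP)$ is supported in $\Vp$. We put
$\tau_xA\df A(-x)$ and $\partial_\mu A\df i[P_\mu,A]$. Lorentz covariance,
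duality and the existence of a vacuum are not assumed. A {\em vacuum state} is
a translation invariant state whose GNS translations are continuous and fulfil
the spectrum condition. ``Normal'' refers to $\pi$, and $\|\varphi\|_\cM$ is
the norm of a functional $\varphi$ on an algebra $\cM$. The letter $c$ denotes
constants independent of the scale $r$ and of the operator being estimated.

Let $|x|\df|x^0|+|\vx|$, $\cO_r\df\{|x|<r\}$ and $\cN_r\df\dA(\cO_r)'$. As
$r\to\infty$, all weak limit points of contractions in $\cN_r$ lie in
$\dA'=\C{\bf1}$. This gives the familiar fact
\begin{equation}\label{tail}
 \lim_{r\to\infty}\|\varphi\|_{\cN_r}=0\qquad
 \mbox{if $\varphi$ is normal and $\varphi({\bf1})=0$.}
\end{equation}
An operator is {\em almost local} if its distance from $\dA(\cO_r)''$ decreases
faster than any inverse power of $r$.

A {\em spacelike cone} is a set $\cC=a+\bigcup_{\lambda>0}\lambda\cO$, where
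the closure of the double cone $\cO$ is spacelike to $0$. By covariance we may
always take $a=0$. Then $\cC+\cC\subset\cC$ and $-\cC\subset\cC'$. The algebra
$\cM\df\dA(\cC')''$ satisfies $\tau_y\cM\subset\cM$ for $y\in\cC$. For
$\psi\in\cD(\R^{1+s})$ and $r\geq1$ we define
$$ S^\psi_r\df\int dy\,\psi(y)\,\tau_{ry}. $$
If $\psi\in\cD(\cC)$, then $S^\psi_r\cM\subset\cM\cap\cN_{r/c}$. For each cone
we fix $\phi\in\cD(\cC)$ with $\phi\geq0$ and $\int\phi=1$, and write
$S_r\df S_r^\phi$ and $\omega_r\df\omega\circ S_r$. A change of variables gives
\begin{equation}\label{der}
 r\,\partial_\mu S^\psi_r=S_r^{\partial_\mu\psi},\qquad
 r\frac{d}{dr}S_r=-S_r^{\partial_\mu(y^\mu\phi)},\qquad
 \|\tau_xS^\psi_r-S^\psi_r\|\leq c\,\frac{|x|}{r}.
\end{equation}

\section{Localisation in spacelike cones without a mass gap}
Let $m\geq0$ and $D\df P^2-m^2$. We denote by $E$ the projection onto the
kernel of $D$ and by $E_\mu$ the spectral projection of $0<|D|\leq\mu$. A
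vector $\Xi$ is called {\em regular} if
$$ \int_0^1\frac{d\mu}{\mu}\,\|E_\mu\Xi\|<\infty. $$

\noindent{\bf Definition}: $\pi$ has a {\em regular mass shell} if, for some
$m$, there exist a bounded open set $\Delta$ with $F(\Delta)E\neq0$ and a set
$\dB=\dB^*$ of almost local operators with weakly dense span, such that $B\Psi$
is regular for all $B\in\dB$ and $\Psi\in F(\Delta)E\cH$.
\medskip

An isolated shell is regular, since then $E_\mu=0$ for small $\mu$. A bound
$\|E_\mu B\Psi\|\leq c\mu^\epsilon$, as in \cite{Hb,Dy}, also suffices; see
also \cite{He}. Physically, the condition limits the probability that a local
operation on the particle excites only very soft radiation.

\begin{thm}
If $\pi$ has a regular mass shell, there exists an irreducible vacuum
representation $\pi_0$ such that, for every spacelike cone $\cC$,
$$ \pi|_{\dA(\cC')}\cong\pi_0|_{\dA(\cC')}. $$
\end{thm}

We first reduce this to a statement about convergence. The reduction follows
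the pattern of \cite{BF82} and makes no use of the mass shell.

\begin{lem}
Let $\omega$ be a normal state. Suppose that for every cone there is a sequence
$r_n\to\infty$ such that $(\omega_{r_n})$ is a Cauchy sequence for
$\|\cdot\|_\cM$. Then the conclusion of Theorem~2.1 holds.
\end{lem}
Proof: By (\ref{tail}), the hypothesis does not depend on $\omega$. We let
$\omega$ be induced by a vector $\Psi$ with compact momentum support
$\Delta_0$. Let $\omega_\cC$ be a weak$^*$ limit point of $(\omega_{r_n})$ on
$\dA$. It is translation invariant by (\ref{der}), and on $\dA(\cC')$ it
coincides with a normal state. If $A$ is local and $e\in\cC$, then
$\tau_{\lambda e}A\in\dA(\cC')\cap\cN_{\lambda/c}$ for large $\lambda$. Hence
(\ref{tail}) gives
\begin{equation}\label{wlim}
 \tau_{\lambda e}A\longrightarrow\omega_\cC(A)\,{\bf1}
 \qquad\mbox{weakly as $\lambda\to\infty$.}
\end{equation}
Intersecting cones therefore yield the same state. Since the spacelike vectors
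form a connected set, all cones yield one state $\omega_0$. Let
$(\pi_0,\cH_0,\Omega,U_0)$ be its GNS data.

By invariance, $\omega_0$ is normal on each $\dA(\cC'+x)$. For suitable $x$,
the region $\cC'+x$ contains a given double cone together with its translates
by $-\lambda e$, $\lambda>0$. So $U_0$ is continuous, and (\ref{wlim}) holds in
$\pi_0$ too. In particular, $\omega_0$ is clustering. For local $A$ and a
Schwartz function $f$, put $A(f)\df\int dx\,f(x)A(x)$. Dominated convergence
gives
$$ \Big\|\int dx\,f(x)U_0(x)\pi_0(A)\Omega\Big\|
   =\lim_{\lambda\to\infty}\|A(f)U(\lambda e)\Psi\|, $$
and so ${\rm sp}\,U_0\subset\Vp-\Delta_0$. By locality and clustering,
${\rm sp}\,U_0$ is closed under addition. If it contains $p$, then
$np\in\Vp-\Delta_0$ for all $n$, whence $p\in\Vp$. Thus $\omega_0$ is a vacuum
state. Clustering makes $\Omega$ the only invariant vector, and this is well
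known to imply that $\pi_0$ is irreducible.

Let $Z_x$ be the projection onto the largest subrepresentation of
$\pi|_{\dA(\cC'-x)}$ which is normal with respect to $\pi_0$. Then $Z_0\neq0$,
since $\omega_0|_{\dA(\cC')}$ is normal in both representations. Moreover,
$Z_x=\tau_xZ_0$ by covariance, and $Z_x\leq Z_y$ if $y-x\in\cC$. Thus, for
fixed $y$, the function $({\bf1}-Z_y)U(-x)Z_0$ vanishes on an open set of $x$.
By the spectrum condition it vanishes identically. So $Z_x$ is independent of
$x$, commutes with $\dA$, and equals ${\bf1}$. The same argument applies with
$\pi$ and $\pi_0$ interchanged. Hence they are quasi-equivalent on $\dA(\cC')$.

Finally, let $G$ be $\cC$ or $\cC'$ and let $\Xi\perp\dA(G)\Psi$. For local
$A$, the function $\langle\Xi,A(x)\Psi\rangle$ vanishes on an open set and
extends analytically to the forward tube. It therefore vanishes identically,
and $\Xi=0$. Thus $\Psi$ is cyclic and separating for $\cM$, and likewise
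$\Omega$ for $\pi_0(\dA(\cC'))''$. An isomorphism between von Neumann algebras
with cyclic and separating vectors is unitarily implemented
\cite[Thm.~7.2.9]{KR}. \Bix

The mass shell enters through the identity
\begin{equation}\label{KG}
 [D,X]=-2i\,(\partial_\mu X)P^\mu-\partial_\mu\partial^\mu X,
\end{equation}
valid for smooth $X$ on vectors of bounded energy. Let $X=S^\psi_rA$ with
$\|A\|\leq1$, and let $\Psi\in E\cH$ have its momentum support in a fixed
compact set. Then (\ref{der}) and (\ref{KG}) give
$\|(1+r|D|)X\Psi\|\leq c\|\Psi\|$. Consequently, for every $\Xi\in\cH$,
\begin{equation}\label{soft}
 |\langle({\bf1}-E)\Xi,X\Psi\rangle|\leq c\,\theta_r(\Xi)\|\Psi\|,\qquad
 \theta_r(\Xi)\df\|(1+r|D|)^{-1}({\bf1}-E)\Xi\|.
\end{equation}
The same holds for $X^*$. Note that $\theta_r(\Xi)\to0$ for every $\Xi$.

Choose a real $g\in\cD(\Delta)$ with $g(P)E\neq0$ and put
$K^\mu\df P^\mu g(P)E$.

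\begin{lem}
Let $\Xi,\Xi'$ be regular and $\psi\in\cD(\R^{1+s})$. There is a function
$\theta$ with $\int_1^\infty\theta(r)\,dr/r<\infty$ such that, for all
$X=S^\psi_rA$ with $\|A\|\leq1$,
$$ |\langle\Xi',[X,K^\mu]\,\Xi\rangle|\leq\theta(r),\qquad
   \Big|\sum_\mu\langle\Xi',r(\partial_\mu X)K^\mu\,\Xi\rangle\Big|
   \leq\theta(r). $$
\end{lem}
Proof: We take $\theta(r)=c\,(r^{-1}+\theta_r(\Xi)+\theta_r(\Xi'))$. By
(\ref{soft}), which also applies to $r\partial_\mu X$, we may replace
$\Xi,\Xi'$ by $E\Xi,E\Xi'$ in both expressions. The first is then at most
$c\|[X,P^\mu g(P)]\|$. This is $O(r^{-1})$ by (\ref{der}), since $P^\mu g(P)$
is an integral of $U(x)$ against a Schwartz function. For the second, we
evaluate (\ref{KG}) between $E\Xi'$ and $g(P)E\Xi$. The left-hand side
vanishes, and $r\|\partial_\mu\partial^\mu X\|\leq c/r$.

As for integrability, one has
$(1+r|D|)^{-1}({\bf1}-E)=\int_0^\infty dt\,(1+t)^{-2}E_{t/r}$. Hence
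$$ \int_1^\infty\frac{dr}{r}\,\theta_r(\Xi)\leq
   \int_0^\infty\frac{dt}{(1+t)^2}\int_0^t\frac{d\mu}{\mu}\,\|E_\mu\Xi\|, $$
and the inner integral is at most $c\ln(2+t)$. \Bix

\noindent Proof of Theorem~2.1:
Suppose first that the vectors $(\langle\Psi,K^\mu\Psi\rangle)_\mu$,
$\Psi\in E\cH$, do not span $\R^{1+s}$. Then some unit vector is annihilated by
$n\cdot P$ for some $n\neq0$. It is invariant under translations in a spacelike
direction $e$. Indeed, if $n$ is not spacelike, its momentum support lies in a
light ray, and we take $e$ orthogonal to that ray. Its state $\omega$ and all
translates $\omega\circ\tau_x$ are invariant under $\tau_{\lambda e}$, so they
coincide by (\ref{tail}). Thus $\omega_r=\omega$, and Lemma~2.2 applies.

Otherwise there are $\Psi_0,\dots,\Psi_s\in E\cH$ with
$\det(\langle\Psi_j,K^\mu\Psi_j\rangle)\neq0$. With $\varepsilon$ the totally
antisymmetric symbol, consider the normal functional
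$$ \varphi(A)\df\varepsilon_{\mu_0\dots\mu_s}\,\langle\Psi_0,\,
   A\,K^{\mu_0}B_1K^{\mu_1}B_2\cdots B_sK^{\mu_s}\Psi_s\rangle. $$
For $B_j=|\Psi_{j-1}\rangle\langle\Psi_j|$, the number $\varphi({\bf1})$ is the
above determinant. It is linear and weakly continuous in each $B_j$. Replacing
the $B_j$ one at a time, we can thus achieve $B_j\in\dB$ and
$\varphi({\bf1})\neq0$.

Let $A\in\cM$, $\|A\|\leq1$, $\psi\in\cD(\cC)$ and
$X_\nu\df r\partial_\nu S^\psi_rA$. Into $\varphi(X_\nu)$ we insert Cramer's
rule,
$$ \varepsilon_{\mu_0\dots\mu_s}X_\nu=\sum_{j=0}^s
   \varepsilon_{\mu_0\dots\mu_{j-1}\,\nu\,\mu_{j+1}\dots\mu_s}X_{\mu_j}. $$
In the $j$-th term we move $X_{\mu_j}$ to the right until it stands next to
$K^{\mu_j}$. Its commutators with the $B_i$ decrease rapidly in $r$, because
$X_{\mu_j}\in\cN_{r/c}$. Each factor $K^{\mu_i}$ stands between two fixed
vectors which lie in $E\cH$ or in $\dB F(\Delta)E\cH$, and which are therefore
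regular. So the commutators with these factors are covered by the first bound
of Lemma~2.3. The remaining term contains the contraction
$X_{\mu_j}K^{\mu_j}$ and is covered by the second bound. Hence
$|\varphi(X_\nu)|$ is dominated, uniformly in $A$, by a function which is
integrable for $dr/r$.

Taking $\psi=y^\nu\phi$ and using (\ref{der}), we obtain
$$ \int_1^\infty dr\,\Big\|\frac{d}{dr}\,\varphi\circ S_r\Big\|_\cM<\infty. $$
Thus $\varphi\circ S_r$ converges in norm on $\cM$. So does $\omega_r$ for any
normal state $\omega$, by (\ref{tail}) applied to
$\varphi-\varphi({\bf1})\omega$. Lemma~2.2 completes the proof. \Bix

\section{Nearly static states and their transport}
Without regularity, the errors in the preceding proof still tend to zero, but
they need not be summable over the scales. This section provides the tools for
crossing many scales in a single step. From now on, $s=3$.

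\subsection{Preliminaries on the vacuum}
We call $L=A(f)$ {\em energy-decreasing} if $A$ is local and the Schwartz
function $f$ confines the momentum transfer of $L$ to a closed ball disjoint
from $\Vp$. By a result of Buchholz \cite[Lemma~2.2]{Bu90}, for such $L$ and
compact $\Delta$ there is a constant $c$ with
\begin{equation}\label{harm}
 \int d^3x\,\|L(\vx)F(\Delta)\Xi\|^2\leq c\,\|\Xi\|^2,\qquad\Xi\in\cH.
\end{equation}
The next lemma holds whether or not there is a mass shell. For related results
on spacelike limits of states, see \cite{BWa}.

\begin{lem}
There is a locally normal vacuum state $\omega_0$ with the following property.
For every cone and every vector state $\omega$ of bounded energy,
$$ \|\omega_r-\omega_0\|_{\dA(\cO_l)''}\leq c\,l\,r^{-1/2},\qquad r\geq l\geq1, $$
with $c$ independent of $l$ and $r$.
\end{lem}
Proof: Let $A\in\dA(\cO_l)''$ be a self-adjoint contraction and let
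$\psi\in\cD(\R^4)$ be real. We claim that
$|\omega(\partial_0S^\psi_rA)|\leq c\,l\,r^{-3/2}$. Smearing $A$ over times
$|t|\leq l$ changes the left-hand side by at most $cl/r^2$. So we may assume
that $A$ lies in $\dA(\cO_{2l})''$, is smooth in time, and satisfies
$\|\partial_0A\|\leq c/l$. For fixed $t$, let
$X\df\int d^3y\,\psi(t,\vy)A(-r\vy)$. Locality gives
$\|[X,\partial_0X]\|\leq c\,l^{-1}(l/r)^3$. For any time translate $\omega'$ of
$\omega$ and all real $\lambda$, Taylor's formula yields
$$ 0\leq\omega'(e^{-i\lambda X}He^{i\lambda X})\leq
   \omega(H)+\lambda\,\omega'(\partial_0X)
   +\tfrac12\lambda^2\|[X,\partial_0X]\|. $$
Hence $|\omega'(\partial_0X)|\leq c\,l\,r^{-3/2}$, and integration over $t$
proves the claim.

The argument works in every Lorentz frame, so the claim holds for all
$\partial_\mu$. A test function with vanishing integral is a sum of derivatives
of test functions. Therefore
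$$ |\omega(S^\psi_rA)|\leq c\,l\,r^{-1/2}\qquad\mbox{if $\int\psi=0$.} $$
By (\ref{der}), $\omega_r$ thus converges at the stated rate to a locally
normal, translation invariant state $\omega_0$, which does not depend on
$\phi$. By (\ref{tail}), it does not depend on $\omega$ either. For
energy-decreasing $L$, (\ref{harm}) gives $\omega_r(L^*L)\leq cr^{-3}$. So
$\omega_0(L^*L)=0$, which is the spectrum condition. \Bix

\subsection{Wave packets seen from a distance}
Now let $m>0$ and $E\neq0$. We fix a unit vector $\Psi\in E\cH$ with compact
momentum support and denote its state by $\omega$. Suppose that all
energy-decreasing operators annihilate $\Psi$. Then the Fourier transform of
$\omega(A(x))$ is supported in $\Vp\cap-\Vp=\{0\}$, so $\omega$ is invariant
and equals $\omega_0$. Excluding this trivial case, we fix an energy-decreasing
$L$ with $\int d^3x\,\|L(\vx)\Psi\|^2=1$.

We use $L^*L$ as a particle counter, in the manner of \cite{AH,BPS}. By
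(\ref{harm}), the integral $Q\df\int d^3x\,(L^*L)(\vx)$ converges on vectors of
bounded energy, and it commutes with $\vP$. The vector $\Phi\df EQ\Psi$
satisfies $\langle\Phi,\Psi\rangle=1$. For a bounded smooth function $f$ on
$\R^3$, let
$$ \Psi_f\df f(\vP)\Psi,\qquad v_f(\vx)\df LU(-\vx)\Psi_f. $$
Then $v_f\in L^2(\R^3,\cH)$ and $\|v_f\|_2\leq c\|\Psi_f\|$. Its Fourier
transform is $f\ell$, where $\ell$ is that of $v_1$. We write $\|v_f\|_{>b}$
for the $L^2$-norm over $|\vx|>b$. Let $\Sigma$ be the support of the
probability measure $\|\ell(\vp)\|^2d^3p$, regarded as a subset of the mass
shell. It is compact and has positive Lebesgue measure.

\begin{lem}
For every projection $\Pi$ of finite rank there is a function $\kappa_\Pi$ with
$\kappa_\Pi(b)\to0$ as $b\to\infty$ such that, for all $f$ and all contractions
$A\in\cN_{2b}$,
\begin{multline*}
 \Big|\langle Q\Psi_f,A\Psi_f\rangle
  -\int_{|\vx|\leq b}\!d^3x\,\|v_f(\vx)\|^2\,\omega(\tau_\vx A)\Big|\\
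 \leq c\,\|\Psi_f\|\Big(\|v_f\|_{>b}+\|({\bf1}-\Pi)v_f\|_2
  +\kappa_\Pi(b)\|\Psi_f\|\Big).
\end{multline*}
Here $c$ does not depend on $f$, $\Pi$ or $b$.
\end{lem}
Proof: We have
$\langle Q\Psi_f,A\Psi_f\rangle=\int d^3x\,\langle
L(\vx)\Psi_f,L(\vx)A\Psi_f\rangle$. The vectors $(L^*L)(\vx)\Psi_f$ have their
momentum supports in a fixed compact set $\Delta$, so we may insert $F(\Delta)$
in front of $A$. By (\ref{harm}), the region $|\vx|>b$ then contributes at most
$c\|v_f\|_{>b}\|\Psi_f\|$.

For $|\vx|\leq b$ one has $\tau_\vx A\in\cN_b$. Commuting $A$ with $L(\vx)$
therefore changes the integral by at most $cb^{-1}\|\Psi_f\|^2$, and it turns
the integrand into $\langle v_f(\vx),(\tau_\vx A)v_f(\vx)\rangle$. The operator
$X=\tau_\vx A-\omega(\tau_\vx A){\bf1}$ has norm at most $2$, and
$\|\Pi X\Pi\|\to0$ uniformly as $b\to\infty$, by (\ref{tail}). It remains to
integrate the bound
$|\langle v,Xv\rangle|\leq\|\Pi X\Pi\|\,\|v\|^2+4\|v\|\,\|({\bf1}-\Pi)v\|$.
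\Bix

Our first application exploits the spreading of the wave packet.

\begin{lem}
$\displaystyle\lim_{\epsilon\to0}\;\limsup_{r\to\infty}\;
 \sup_{|y|\leq\epsilon r}\|\omega\circ\tau_y-\omega\|_{\cN_r}=0$.
\end{lem}
Proof: Let $T=r/10$, let $A\in\cN_{8T}$ be a contraction, and let
$T\leq t\leq2T$. We apply Lemma~3.2 to $\tau_{(t,0)}A$, with $b=3T$ and
$f(\vp)=e^{-it(\vp^{\,2}+m^2)^{1/2}}$. Then $v_f$ is a Klein--Gordon wave
packet at time $t$. As $t\to\infty$, the function $t^3\|v_f(t\vy)\|^2$
converges in $L^1(d^3y)$ to the velocity distribution $w(\vy)$, a probability
density supported in the unit ball. For scalar test functions $\ell$ this is
the stationary phase formula \cite[App.~1 to Sect.~XI.3]{RS}, and it extends to
$L^2(\R^3,\cH)$ by density. In particular, $\|v_f\|_{>b}\to0$. Also,
$\|({\bf1}-\Pi)v_f\|_2=\|({\bf1}-\Pi)\ell\|_2$ can be made arbitrarily small.
So the error in Lemma~3.2 is $o(1)$, uniformly in $A$ and $t$.

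The first term in that lemma now equals
$\langle e^{it(H-(\vP^2+m^2)^{1/2})}Q\Psi,A\Psi\rangle$. By the mean ergodic
theorem, its average over $t\in[T,2T]$ is $\langle\Phi,A\Psi\rangle+o(1)$, and
this is $\omega(A)+o(1)$ by (\ref{tail}). Thus, uniformly in $A$,
$$ \omega(A)=\int d^4z\,W(z)\,\omega(\tau_{Tz}A)+o(1), $$
where $W(z)\df(z^0)^{-3}w(\vec z/z^0)$ for $1\leq z^0\leq2$ and $W(z)\df0$
otherwise. For $A\in\cN_r$ and $|y|\leq2T$, this formula applies to both $A$
and $\tau_yA$. The difference of the two integrals is at most
$\|W-W(\,\cdot-y/T)\|_1$, and translations are continuous in $L^1$. \Bix

The second application concerns packets with a small spread of velocities. Fix
a real $h\in\cD(\R^3)$ with $\sum_{k\in\Z^3}h(\vp-k)^2=1$, and let
$h_k(\vp)\df h(r^{1/2}\vp-k)$. Define
$$ \varphi_k\df\langle h_k(\vP)\Phi,\,\cdot\;h_k(\vP)\Psi\rangle,\qquad
   n_k\df\varphi_k({\bf1})=\|h_k\ell\|_2^2, $$
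and, for a given cone,
\begin{equation}\label{delta}
 \delta(r)\df\sum_k\|(\varphi_k-n_k\omega)\circ S_r\|_\cM.
\end{equation}
Roughly, $\delta(r)$ measures how well observers at distance $r$ can
distinguish momentum cells of size $r^{-1/2}$.

\begin{lem}\quad
\begin{enumerate}
\item $\delta(r)\to0$ as $r\to\infty$.
\item Let $G$ be a bounded open subset of the mass shell which meets $\Sigma$.
For every large $r$ there are a momentum $p\in G$ and a hermitian normal
functional $\sigma$ on $\cB(\cH)$ such that
$$ \|\sigma-\omega_r\|_\cM\leq c\,\delta(r),\qquad
   \|\sigma\circ\tau_{tp}-\sigma\|\leq c\,|t|\,r^{-3/2}\quad(t\in\R). $$
\end{enumerate}
\end{lem}
Proof: Write $\Psi_k,v_k$ for $\Psi_f,v_f$ with $f=h_k$, and let
$\Phi_k\df h_k(\vP)\Phi=EQ\Psi_k$. Only the $O(r^{3/2})$ indices with
$\Psi_k\neq0$ contribute. Let $b=r^{3/4}$. For a contraction $A\in\cM$ and
large $r$, the operator $S_rA$ lies in $\cN_{2b}$, and it changes by at most
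$cr^{-1/4}$ under translations with $|\vx|\leq b$. By Lemma~3.2 and
(\ref{soft}), the $k$-th term of (\ref{delta}) is at most
$$ c\|\Psi_k\|\Big(\theta_r(Q\Psi_k)+\|v_k\|_{>b}+\|({\bf1}-\Pi)v_k\|_2
   +(\kappa_\Pi(b)+r^{-1/4})\|\Psi_k\|\Big). $$
Since $\sum h_k^2=1$, the Cauchy--Schwarz inequality gives
$$ \delta(r)\leq c\Big(\theta_r(Q\Psi)
   +\big({\textstyle\sum_k}\|v_k\|_{>b}^2\big)^{1/2}
   +\|({\bf1}-\Pi)\ell\|_2+\kappa_\Pi(b)+r^{-1/4}\Big). $$
For Part~1 it remains to treat the second term. Split the function
$LU(-\vx)\Psi$ into its parts $v'$ and $v''$ inside and outside the ball of
radius $b/2$. Then $\sum_k\|h_k(-i\nabla)v''\|_2^2\leq\|v''\|_2^2\to0$. The
convolution kernel of $h_k(-i\nabla)$ has width $r^{1/2}$, so its $L^1$-norm
outside that ball decreases rapidly in $r$, uniformly in $k$. Hence so does
$\|h_k(-i\nabla)v'\|_{>b}$. This proves Part~1.

For large $r$, the indices with ${\rm supp}\,h_k\subset G$ have total weight
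$\sum n_k\geq\alpha$, with some fixed $\alpha>0$. The indices whose term in
(\ref{delta}) exceeds $3\delta(r)n_k/\alpha$ have weight at most $\alpha/3$.
Since $\sum\|\Phi_k\|\|\Psi_k\|\leq\|\Phi\|$, the same is true of those with
$\|\Phi_k\|\|\Psi_k\|>3\|\Phi\|n_k/\alpha$. Choose one of the remaining indices
with ${\rm supp}\,h_k\subset G$ and $n_k>0$. Let $\sigma$ be the hermitian part
of $n_k^{-1}\varphi_k\circ S_r$, and let $p$ be a point of the shell over
${\rm supp}\,h_k$. The first bound is then clear.

For the second, note that
$\|(P^\mu-p^\mu)\Psi_k\|\leq cr^{-1/2}\|\Psi_k\|$. Evaluating (\ref{KG})
between $\Phi_k$ and $\Psi_k$, we get
$|\varphi_k(p^\mu\partial_\mu S_rA)|\leq c\,n_kr^{-3/2}\|A\|$ for all
$A\in\cB(\cH)$. Integration along $p$ gives the assertion. \Bix

\subsection{A singular integral estimate}
Two functionals as in Lemma~3.4 will allow us to write the change of the state
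as a singular integral of their difference. Such integrals are not bounded on
functionals, but for a difference of {\em states} a weak type estimate
suffices. For measures on $\R^n$, this use of positivity is due to De Philippis
and Rindler \cite{DPR}. Weak type estimates have been derived from obstacle
problems in \cite{OSS,CJLL}. We need a version of these arguments for
endomorphisms of an algebra which has no trace.

Let $\Gamma\df[0,\infty[^2$, and let $(\gamma_y)_{y\in\Gamma}$ be a pointwise
ultraweakly continuous semigroup of normal unital endomorphisms of $\cM$. We
write $\gamma^\psi_t\df\int d^2y\,\psi(y)\gamma_{ty}$.

\begin{lem}
Let $\chi,\psi\in\cD(]1,2[^2)$ be real, with $\chi\geq0$, $\int\chi=1$ and
$\int\psi=0$. Let $0<a<1$ and $I\df\int_a^1\gamma^\psi_t\,dt/t$. Suppose that a
normal state $\eta$ and a hermitian normal functional $\xi$ on $\cM$ satisfy
$$ \|\xi\|\leq\epsilon,\qquad
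   \|\eta-\eta\circ\gamma^\chi_1-\xi\circ I\|\leq\epsilon. $$
Then $\|\eta-\eta\circ\gamma^\chi_1\|\leq c\,\epsilon^{1/3}$, where $c$ depends
only on $\chi$ and $\psi$.
\end{lem}
Proof: We may assume $0<\epsilon\leq1$, and we work in the self-adjoint part of
$\cM$. With $|y|\df y_1+y_2$, put
$$ \beta_y\df e^{-|y|}\gamma_y,\qquad
   \rho\df4\int_\Gamma d^2y\,e^{-2|y|}\,\eta\circ\gamma_y,\qquad
   (X,Y)\df{\rm Re}\,\rho(XY). $$
Then $\rho$ is a state, and $\bar\eta\df\eta\circ\gamma_1^\chi\leq c\rho$. If
$\Omega_\eta$ is the GNS vector of $\eta$, the associated seminorm satisfies
$\|X\|_\rho^2=4\int_\Gamma d^2y\,\|\beta_y(X)\Omega_\eta\|^2$. So each
$\beta_y$ is a contraction for it. Define
$$ \Lambda\df\int_\Gamma d^2y\,\nu(y)\,({\rm id}-\beta_y),\qquad
   \nu(y)\df(a+|y|)^{-5/2}, $$
with $\nu\df0$ outside $\Gamma$. Since $\|\int\nu\beta\|<\int\nu<\infty$, the
Neumann series provides a bounded normal inverse of $\Lambda$. Moreover
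$(X,\Lambda X)\geq0$, and hence $(X,\Lambda^{-1}X)\geq0$.

{\em Step 1.} We show that, with $c$ independent of $a$,
\begin{equation}\label{CZ}
 \|IX\|_\rho\leq c\|X\|_\rho,\qquad
 \Lambda I=\int_\Gamma d^2x\,k(x)\beta_x\quad\mbox{with }|k|\leq c\,\nu.
\end{equation}
One has $\gamma_t^\psi=\int d^2y\,g_t(y)\beta_y$ with
$g_t(y)=e^{|y|}t^{-2}\psi(y/t)$. This function is supported in $[t,2t]^2$, and
for $t\leq1$ it satisfies
$$ |g_t|\leq ct^{-2},\qquad|\nabla g_t|\leq ct^{-3},\qquad
   \big|{\textstyle\int}g_t\big|\leq ct. $$
Hence $|\hat g_t(p)|\leq c\min(t+t|p|,(t|p|)^{-1})$, and
$g\df\int_a^1g_t\,dt/t$ has a uniformly bounded Fourier transform. For
$y\in\Gamma$ we have
$\beta_y(IX)\Omega_\eta=\int d^2z\,g(z)\beta_{y+z}(X)\Omega_\eta$. The first
bound thus follows from Plancherel's theorem.

The kernel of $\Lambda I$ is $k=\int_a^1k_t\,dt/t$, where
$$ k_t(x)=\int_\Gamma d^2y\,\nu(y)\,\big(g_t(x)-g_t(x-y)\big). $$
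If $|x|\leq8t$, then
$$ |k_t(x)|\leq ct^{-2}\int_\Gamma d^2y\,|y|^{-5/2}\min(1,|y|/t)
   \leq ct^{-5/2}\leq c\,\nu(x). $$
If $|x|>8t$, then $k_t(x)=-\int d^2z\,g_t(z)\nu(x-z)$ with $|z|\leq|x|/2$, and
again $|k_t(x)|\leq c\nu(x)$. Now let $x_*\df\min(x_1,x_2)$. For $t>x_*$, the
support of $g_t$ gives $k_t(x)=0$. For $t<x_*/4$, all the points $x-z$ lie in
$\Gamma$, and subtracting $\nu(x)$ from $\nu(x-z)$ gives
$|k_t(x)|\leq c\nu(x)(t+t/|x|)$. The remaining range of $t$ has measure at most
$\ln4$ for $dt/t$. Integration proves (\ref{CZ}).

{\em Step 2.} Let $\cK$ be the set of self-adjoint contractions in $\cM$, and
let $\lambda\df\epsilon^{1/3}$. For $Y\in\cK$, define the normal functional
$$ u_Y(X)\df\xi(\Lambda^{-1}X)-\lambda\,(Y,\Lambda^{-1}X). $$
We claim that there is a $Y\in\cK$ with
\begin{equation}\label{VI}
 u_Y(X-Y)\leq0\qquad\mbox{for all }X\in\cK.
\end{equation}
This follows by Minty's argument. Given $X_1,\dots,X_n\in\cK$, Brouwer's
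theorem provides a $Y$ in their convex hull with $u_Y(X_i-Y)\leq0$ for all $i$
\cite[Thm.~I.3.1]{KS}. Since $(u_X-u_Y)(X-Y)\leq0$, also
$u_{X_i}(X_i-Y)\leq0$. The ultraweakly compact sets
$\{Y\in\cK\mid u_X(X-Y)\leq0\}$, $X\in\cK$, thus have a common point $Y$.
Replacing $X$ by $Y+t(X-Y)$, dividing by $t$ and letting $t\to0$, we obtain
(\ref{VI}).

{\em Step 3.} With this $Y$, put $u\df u_Y$ and $N\df{\bf1}-Y^2$. By
construction,
$$ \xi(X)=\lambda\,(Y,X)+u(\Lambda X). $$
Let $0\leq X\leq N$. Then $Y\pm\frac12X\in\cK$, and so
$\beta_y(Y\pm\frac12X)\in\cK$. Inserting these elements into (\ref{VI}) gives
$\frac12|u(\beta_yX)|\leq u(Y-\beta_yY)$. Therefore
$$ \tfrac12\int_\Gamma d^2y\,\nu(y)\,|u(\beta_yX)|\leq u(\Lambda Y)
   \leq\epsilon-\lambda\,\rho(Y^2). $$
In particular, $\rho(Y^2)\leq\epsilon^{2/3}$. Together with (\ref{CZ}), this
yields
$$ |\xi(IX)|\leq\lambda\|Y\|_\rho\|IX\|_\rho+|u(\Lambda IX)|
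   \leq c\,\epsilon^{2/3}. $$
Hence $|(\eta-\bar\eta)(X)|\leq c\,\epsilon^{2/3}$ whenever $0\leq X\leq N$.

Since $\bar\eta(Y^2)\leq c\,\epsilon^{2/3}$, the choice $X=N$ shows that also
$\eta(Y^2)\leq c\,\epsilon^{2/3}$. Finally, for $0\leq A\leq{\bf1}$ take
$X=N^{1/2}AN^{1/2}$. As $({\bf1}-N^{1/2})^2\leq Y^2$, the Cauchy--Schwarz
inequality gives $|\eta(A-X)|\leq2\eta(Y^2)^{1/2}$, and likewise for
$\bar\eta$. So $|(\eta-\bar\eta)(A)|\leq c\,\epsilon^{1/3}$. \Bix

\section{Asymptotic localisation without regularity}
Let $\omega_0$ be the vacuum state of Lemma~3.1. For $e\in\cC$, the cones
$\cC-re$ increase with $r$ and exhaust Minkowski space. By (\ref{tail}) and the
proof of Lemma~2.2, the BF criterion amounts to
$\|\omega-\omega_0\|_{\dA((\cC-re)')}\to0$. We now prove this convergence, with
a cutoff at an arbitrary power of $r$, from the sharp mass alone.

\begin{thm}
Let $s=3$ and suppose that the mass operator of $\pi$ has an eigenvalue $m>0$.
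\begin{enumerate}
\item For every normal state $\omega$, every spacelike cone $\cC$ with apex
$0$, every $e\in\cC$ and every $n\in\N$,
$$ \lim_{r\to\infty}\|\omega-\omega_0\|_{\dA((\cC-re)'\cap\,\cO_{r^n})''}=0. $$
\item If, for every cone, the function (\ref{delta}) satisfies
$\delta(r)=O((\ln\ln r)^{-\kappa})$ with some $\kappa>3$, then the conclusion
of Theorem~2.1 holds.
\end{enumerate}
\end{thm}

By (\ref{tail}), it suffices to treat the state $\omega$ of Section~3.2. In the
trivial case $\omega=\omega_0$ excluded there, nothing remains to be shown. In
the general case, the main step is the following

\begin{lem}
For large $r$ and $R=r^{5/4}$, one has
$$ \|\omega_r-\omega_R\|_\cM\leq c\,\big(\delta(r)+r^{-1/4}\big)^{1/3}. $$
\end{lem}
Proof: We begin by choosing momenta. Let $\bar p_1$ be a Lebesgue density point
of $\Sigma$. Projecting $\cC$ along $\bar p_1$ onto the tangent space of the
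shell gives an open cone. Hence the points $p$ of the shell for which
${\rm span}(\bar p_1,p)$ meets $\cC$ have positive density at $\bar p_1$, and
one of them, $\bar p_2$, lies in $\Sigma$. Since $\Sigma$ is not contained in a
hyperplane, we can complete these two vectors to a basis by
$\bar p_3,\bar p_4\in\Sigma$. Choose independent $\bar e_1,\bar e_2\in\cC$ in
${\rm span}(\bar p_1,\bar p_2)$, and write
$\bar p_j=q_{j1}\bar e_1+q_{j2}\bar e_2$ for $j=1,2$.

Applying Lemma~3.4 to small neighbourhoods of the $\bar p_j$, we get momenta
$p_j$ and functionals $\sigma_j$, $j=1,\dots,4$. Define $e_1,e_2$ by
$p_j=q_{j1}e_1+q_{j2}e_2$, $j=1,2$. If the neighbourhoods are small enough,
then $e_1,e_2$ stay in a compact subset of $\cC$ and $|\det(p_1,\dots,p_4)|$
stays bounded away from zero as $r$ varies. Put
$\epsilon\df\delta(r)+r^{-1/4}$.

Let $\gamma_y\df\tau_{R(y_1e_1+y_2e_2)}$ and fix $\chi$ as in Lemma~3.5. With
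$q_j\df(q_{j1},q_{j2})$, write $y=z_1(y)q_1+z_2(y)q_2$. Then
${\rm div}(y\chi)=\psi_1+\psi_2$, where the functions
$\psi_j\df q_j\cdot\nabla(z_j\chi)$ do not depend on $r$. As in (\ref{der}),
$$ \gamma_a^\chi-\gamma_1^\chi=I_1+I_2,\qquad
   I_j\df\int_a^1\frac{dt}{t}\,\gamma_t^{\psi_j}. $$
By Lemma~3.4, the map $y\mapsto\sigma_j\circ\gamma_y$ has Lipschitz constant
$cRr^{-3/2}=cr^{-1/4}$ in the direction $q_j$. Integration by parts gives
$\|\sigma_j\circ\gamma_t^{\psi_j}\|\leq c\,t\,r^{-1/4}$, and so
$\|\sigma_j\circ I_j\|\leq c\epsilon$. Now consider
$$ \sigma_1\circ(\gamma_a^\chi-\gamma_1^\chi)
   =\sigma_1\circ I_1+\sigma_2\circ I_2+(\sigma_1-\sigma_2)\circ I_2. $$
For sufficiently small $a$, the left-hand side differs on $\cM$ from
$\omega_r-\omega_r\circ\gamma_1^\chi$ by at most $c\epsilon$. Also,
$\|\sigma_1-\sigma_2\|_\cM\leq c\epsilon$. Lemma~3.5 therefore yields
\begin{equation}\label{out}
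 \|\omega_r-\omega_r\circ\gamma_1^\chi\|_\cM\leq c\,\epsilon^{1/3}.
\end{equation}

The particle has now been moved to distances of order $R$, and it remains to
spread it in all directions. There is a compact convex subset of $\cC$,
independent of $r$, which contains ${\rm supp}\,\phi$ and all $y_1e_1+y_2e_2$
with $y\in[1,2]^2$. Any two of its points can be joined within $\cC$ by a
polygon whose legs are parallel to the $p_j$, the number and lengths of the
legs being uniformly bounded. For a leg from $z$ to $z'=z+tp_j$,
$$ \|\omega_r\circ\tau_{Rz}-\omega_r\circ\tau_{Rz'}\|_\cM
   \leq2\|\omega_r-\sigma_j\|_\cM+c|t|r^{-1/4}\leq c\epsilon. $$
Averaging over the end points gives
$\|\omega_r\circ\gamma_1^\chi-\omega_r\circ S_R\|_\cM\leq c\epsilon$. Finally,
$\|\omega_r\circ S_R-\omega_R\|\leq cr/R\leq c\epsilon$ by (\ref{der}).
Together with (\ref{out}), this proves the assertion. \Bix

\noindent Proof of Theorem~4.1:
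Let $A$ be a contraction in the algebra of Part~1. It lies in $\cM$, in
$\cN_{r/c}$ and in $\dA(\cO_{r^n})''$. Fix $j$ with $(5/4)^j>2n$ and a small
$\epsilon>0$, and let $R\df(\epsilon r)^{(5/4)^j}$. We write
$$ \omega-\omega_0=(\omega-\omega_{\epsilon r})
   +(\omega_{\epsilon r}-\omega_R)+(\omega_R-\omega_0) $$
and evaluate on $A$. The second term tends to zero, by $j$ applications of
Lemma~4.2 and by $\delta(r)\to0$. The third is at most $c\,r^nR^{-1/2}$ by
Lemma~3.1, and so tends to zero as well. By Lemma~3.3, the upper limit of the
first term is arbitrarily small for small $\epsilon$. All these estimates are
uniform in $A$, which proves Part~1.

For Part~2, choose $r_0$ large and let $r_{i+1}=r_i^{5/4}$. Then $\ln\ln r_i$
grows linearly in $i$. By Lemma~4.2,
$\sum_i\|\omega_{r_i}-\omega_{r_{i+1}}\|_\cM<\infty$, and Lemma~2.2 applies.
\Bix

We turn to Gauss' law, which we formulate for bounded operators. Let $G_+$ and
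$G_-$ be bounded regions, each contained in some set $(\cC-e)'$. Small
neighbourhoods of the two closed halves of the unit sphere at time $0$ are
examples.

\begin{cor}
Let $s=3$. Suppose there are unitaries $V^\pm_r\in\dA(rG_\pm)''$, a normal
state $\omega$ and a real $q$ with $e^{iq}\neq1$ such that, as $r\to\infty$,
$$ \omega(V_r^-V_r^+)\to e^{iq},\qquad\omega_0(V_r^-V_r^+)\to1,\qquad
   \omega_0(V_r^+)\not\to0. $$
Then the mass operator of $\pi$ has no positive eigenvalue.
\end{cor}
Proof: By the Cauchy--Schwarz inequality, the first two conditions imply
$$ \omega(V_r^+)-e^{iq}\omega(V_r^{-*})\to0,\qquad
   \omega_0(V_r^+)-\omega_0(V_r^{-*})\to0. $$
If there were a positive eigenvalue, Theorem~4.1 would allow us to replace
$\omega$ by $\omega_0$ in the first relation. This would give
$(1-e^{iq})\,\omega_0(V_r^+)\to0$, a contradiction. \Bix

\noindent{\bf Remark:} In QED, $V_r^\pm$ should be thought of as the
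exponentials of a small multiple of the smeared electric flux through two
hemispheres of radius $r$. The first two conditions say that the total flux
measures the charge, and the third limits the flux fluctuations {\em in the
vacuum}. In contrast to \cite{Bu86}, nothing is assumed about the partial
fluxes in the charged state. The corollary thus covers infravacuum backgrounds,
in which these fluctuate without bound while the total flux remains sharp.

\section{Conclusions}
Cone localisation is a consequence of a sharp mass and does not require a gap.
For particles with a regular mass shell, the localisation hypothesis of
\cite{BF82,DR} holds in front of a vacuum, whatever massless particles the
theory contains. As in \cite{BF82}, this vacuum is determined by the sector. If
such a sector also satisfies the BF criterion with respect to some background,
then the background itself is equivalent to the vacuum outside every cone.
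Backgrounds with growing long-range fluctuations, such as those of
\cite{KPR,Ku}, are incompatible with a positive sharp mass even without
regularity, by Theorem~4.1. They can improve the localisation of a charge, but
its carrier remains an infraparticle.

Whether the cutoff $\cO_{r^n}$ in Theorem~4.1 can always be removed is left
open. In our proof it has a definite origin. Lemma~3.5 controls a single
functional $\xi$ and hence requires two almost sharp velocities, while a wave
packet of finite width remains static only for a finite time. The exact
identity (\ref{KG}) leads instead to a sum of several singular integrals of
different functionals, and we have not been able to extend Lemma~3.5 to such
sums.

\begin{thebibliography}{99}
\bibitem{DHR} S.~Doplicher, R.~Haag, J.~E.~Roberts: Local observables and
particle statistics I, II. Commun.\ Math.\ Phys.\ {\bf 23} (1971) 199; {\bf 35}
(1974) 49.
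\bibitem{BF82} D.~Buchholz, K.~Fredenhagen: Locality and the structure of
particle states. Commun.\ Math.\ Phys.\ {\bf 84} (1982) 1.
\bibitem{DR} S.~Doplicher, J.~E.~Roberts: Why there is a field algebra with a
compact gauge group describing the superselection structure in particle
physics. Commun.\ Math.\ Phys.\ {\bf 131} (1990) 51.
\bibitem{Do} S.~Doplicher: The principle of locality. Effectiveness, fate and
challenges. arXiv:0911.5136.
\bibitem{Hb} I.~Herbst: One-particle operators and local internal symmetries.
J.\ Math.\ Phys.\ {\bf 12} (1971) 2480.
\bibitem{Dy} W.~Dybalski: Haag--Ruelle scattering theory in presence of
massless particles. Lett.\ Math.\ Phys.\ {\bf 72} (2005) 27.
\bibitem{He} A.~Herdegen: Infraparticle problem, asymptotic fields and
Haag--Ruelle theory. arXiv:1210.1731.
\bibitem{Du} M.~Duell: Strengthened Reeh--Schlieder property and scattering in
quantum field theories without mass gaps. arXiv:1603.07512.
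\bibitem{Ku} W.~Kunhardt: On infravacua and the localisation of sectors.
J.\ Math.\ Phys.\ {\bf 39} (1998) 6353.
\bibitem{KPR} K.~Kraus, L.~Polley, G.~Reents: Models for infrared dynamics I.
Classical currents. Ann.\ Inst.\ H.~Poincar\'e A {\bf 26} (1977) 109.
\bibitem{Bu82} D.~Buchholz: The physical state space of quantum
electrodynamics. Commun.\ Math.\ Phys.\ {\bf 85} (1982) 49.
\bibitem{Kr} K.~Kraus: Aspects of the infrared problem in quantum
electrodynamics. Found.\ Phys.\ {\bf 13} (1983) 701.
\bibitem{Bu86} D.~Buchholz: Gauss' law and the infraparticle problem.
Phys.\ Lett.\ B {\bf 174} (1986) 331.
\bibitem{CD} D.~Cadamuro, W.~Dybalski: Relative normalizers of automorphism
groups, infravacua and the problem of velocity superselection in QED.
arXiv:1807.07919.
\bibitem{KR} R.~V.~Kadison, J.~R.~Ringrose: {\em Fundamentals of the Theory of
Operator Algebras II}. Academic Press, 1986.
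\bibitem{Bu90} D.~Buchholz: Harmonic analysis of local operators.
Commun.\ Math.\ Phys.\ {\bf 129} (1990) 631.
\bibitem{BWa} D.~Buchholz, R.~Wanzenberg: The realm of the vacuum.
Commun.\ Math.\ Phys.\ {\bf 143} (1992) 577.
\bibitem{AH} H.~Araki, R.~Haag: Collision cross sections in terms of local
observables. Commun.\ Math.\ Phys.\ {\bf 4} (1967) 77.
\bibitem{BPS} D.~Buchholz, M.~Porrmann, U.~Stein: Dirac versus Wigner. Towards
a universal particle concept in local quantum field theory. Phys.\ Lett.\ B
{\bf 267} (1991) 377.
\bibitem{RS} M.~Reed, B.~Simon: {\em Methods of Modern Mathematical Physics
III}. Academic Press, 1979.
\bibitem{DPR} G.~De Philippis, F.~Rindler: On the structure of ${\cal A}$-free
measures and applications. Ann.\ of Math.\ {\bf 184} (2016) 1017.
\bibitem{OSS} Y.~Ouyang, D.~Spector, C.~B.~Stockdale: A dimension-free
weak-type $(1,1)$ bound for the vector Riesz transform on $\R^n$.
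arXiv:2608.18068.
\bibitem{CJLL} R.~Chen, R.~Jiang, B.~Li, H.-Q.~Li: The Coulhon--Duong
conjecture for the Riesz transform on complete Riemannian manifolds.
arXiv:2609.23503.
\bibitem{KS} D.~Kinderlehrer, G.~Stampacchia: {\em An Introduction to
Variational Inequalities and Their Applications}. Academic Press, 1980.
\end{thebibliography}

\end{document}
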